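\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\sm}{\setminus}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\case}[1]{\smallskip\noindent\textbf{#1:}}
\newcommand{\claim}[2]{\begin{equation}\label{#1}\begin{minipage}[c]{0.85\textwidth}\em #2\end{minipage}\end{equation}}

\title{Most vertices of a minimal brick have small degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every minimal brick on $n\geq 34$ vertices has at least $n/2+3$ vertices of degree at most~$4$, which is best possible for every even~$n\geq 34$. For each $d\geq 4$ we also determine the optimal lower bound on the proportion of vertices of degree at most~$d$: it is $1/2$ for $d=4$, $5/8$ for $d=5$, and $1-2/d$ for $d\geq 6$.
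\end{abstract}

\section{Introduction}

A graph is \emph{bicritical} if deleting any two of its vertices leaves a graph with a perfect matching, and a \emph{brick} is a $3$-connected bicritical graph. Bricks are the non-bipartite pieces that remain when a matching covered graph is decomposed along its tight cuts~\cite{ELP}, and so many questions on perfect matchings come down to questions on bricks. We refer to Lov\'asz and Plummer~\cite{LP} for background.

A brick is \emph{minimal} if none of its edges can be deleted without losing the property of being a brick. Norine and Thomas~\cite{NT} conjectured that a positive fraction of the vertices of a minimal brick are cubic, that is, of degree~$3$. As evidence, Bruhn and Stein~\cite{BS} showed that a minimal brick on $n$ vertices has at least $n/9$ vertices of degree at most~$4$. Feng raised this to $n/5$ in~\cite{F1}, and later proved the conjecture, with $2n/5$ cubic vertices~\cite{F2}. Lu, Luo and Ma then found the following analogue of Mader's theorem~\cite{M} on minimally $k$-connected graphs.

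\begin{theorem}[Lu, Luo and Ma~\cite{LLM}]\label{forest}
In a minimal brick, the vertices of degree at least~$4$ induce a forest.
\end{theorem}

They deduce that $n_4\geq 2(n-2n_3)+4$, where $n_i$ counts the vertices of degree~$i$; see~\cite[Corollary~6.1]{LLM}. This implies $n_3+n_4\geq n/2+1$, the best bound we know of for the problem of Bruhn and Stein. Our first result gives the exact answer.

\begin{theorem}\label{thm4}
Every minimal brick on $n\geq 34$ vertices has at least $n/2+3$ vertices of degree at most~$4$. For every even $n\geq 8$ there is a minimal brick on $n$ vertices with exactly that many.
\end{theorem}

Our second result settles the same question, up to an additive constant, for every larger degree. Put $\alpha_4=1/2$, $\alpha_5=5/8$, and $\alpha_d=1-2/d$ for $d\geq 6$.

\begin{theorem}\label{thmd}
Let $d\geq 4$. Every minimal brick on $n$ vertices has at least $\alpha_d n$ vertices of degree at most~$d$. For every even $n\geq 8$ there is a minimal brick on $n$ vertices with at most $\alpha_d n+7$ such vertices.
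\end{theorem}

The lower bound $(1-2/d)n$ follows from Theorem~\ref{forest} by a short count. What is new is that this constant is optimal for all $d\neq 5$, and that for $d=5$ the truth is $5/8$ rather than $3/5$.

Our starting point is the way in which~\cite{LLM} compares the obstructions to deleting two incident edges: Lemmas~\ref{count} and~\ref{mader} below adapt their Lemma~3.2. Assigning edges to distinct ends, and planting a clique to direct this assignment, are ideas from~\cite{F2}. We extend the comparison to edges that are not incident, which lets us control the cubic vertices without cubic neighbours.

\section{Building ladders}\label{ladders}

Let $s,m,t$ be distinct vertices of a graph. To \emph{attach a pair at $\{s,m,t\}$, doubled at $m$}, we delete the edge $st$ if it is present, and add two new vertices $a,b$ and the edges $ab$, $as$, $am$, $bm$, $bt$. This is a quasiquadratic extension in the sense of Norine and Thomas, and so it turns a brick into a brick~\cite{NT}; see also~\cite[Lemma~4]{BS}.

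For $N\geq 1$ take vertices $x_1,\ldots,x_N$ and $y_1,\ldots,y_{N+2}$, and call the sets $S_i=\{y_i,y_{i+1},y_{i+2}\}$ with $1\leq i\leq N$ \emph{windows}. Join $x_i$ to the three vertices of $S_i$, and add the edges $y_iy_{i+3}$ for $1\leq i<N$. Finally, attach one pair at $S_1$, doubled at $y_2$, and another at $S_N$, doubled at $y_{N+1}$. The result is the \emph{ladder} $L_N$.

\begin{lemma}\label{ladder}
The ladder $L_N$, with any number of further pairs attached at its windows, is a minimal brick.
\end{lemma}
\begin{proof}
Replacing one pair of $L_1$ by the edge $y_1y_3$ gives the prism, so $L_1$ is a brick. In $L_N$, give the name $y_{N+3}$ to the neighbour of $y_N$ in the last pair, and the name $x_{N+1}$ to its partner. Attaching a pair at $S_{N+1}$, doubled at $y_{N+2}$, now produces $L_{N+1}$. Thus all the graphs in question are bricks. Windows are independent sets, so further pairs delete no edges. Each edge either has a cubic end or is of the form $y_iy_{i+3}$, and deleting the latter makes $\{y_{i+1},y_{i+2}\}$ a separator.
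\end{proof}

The ladder $L_N$ has $n=2N+6$ vertices. The $N$ vertices $y_2,\ldots,y_{N+1}$ have degree~$5$, and the other $n/2+3$ are cubic. This gives the examples for $d=4$.

For $d=5$ let $N=3k$ and attach a pair at each of $S_2,S_5,\ldots,S_{3k-1}$. We obtain $8k+6$ vertices, of which $3k$ have degree at least~$6$.

For $d\geq 6$ let $N=4k$, and consider $i=2,6,\ldots,4k-2$. Two pairs at $S_i,S_{i+1}$, doubled at $y_i,y_{i+3}$, raise the degrees of $y_i,\ldots,y_{i+3}$ by~$2$ each. Three pairs at $S_i,S_{i+1},S_{i+2}$, doubled at $y_i,y_{i+1},y_{i+3}$, raise the degrees of $y_i,\ldots,y_{i+4}$ by $2,3,3,3,1$. As $d-4$ is a sum of twos and threes, with at most one three, $d-4$ pairs for each $i$ give all of $y_3,\ldots,y_{N+1}$ degree at least $d+1$. We obtain $2dk+6$ vertices, of which at least $4k-1$ have degree greater than~$d$.

Given an even $n\geq 8$, we take $k$ as large as possible and fill up with pairs, using $L_1$ if $k=0$. This leaves at least $(1-\alpha_d)n-7$ vertices of degree greater than~$d$. The existence statements of Theorems~\ref{thm4} and~\ref{thmd} are thus proved.

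\section{Witnesses}

Throughout this section $G$ is a brick. The \emph{neighbours} of a vertex set are the vertices outside it that are adjacent to it. By $3$-connectivity, a set with at most two neighbours that misses at least three vertices is empty; we use this without comment. By bicriticality and $3$-connectivity, whenever $|B|\geq 2$,
\claim{tutte}{$G-B$ has at most $|B|-2$ odd components, and any $j\geq 1$ of them have at least $j+2$ neighbours.}

A vertex set $B$ is a \emph{witness} for an edge $e=uv$ if either $|B|=2$ and $G-e-B$ is disconnected, or $|B|\geq 3$ and $G-e-B$ has at least $|B|$ odd components. As $G$ has even order, any set $B$ with $|B|\geq 2$ that leaves at least $|B|-1$ odd components in $G-e$ is a witness. By Tutte's theorem, $e$ has a witness if and only if $G-e$ is not a brick. We then call $e$ \emph{critical}.

The components of $G-e-B$ are the \emph{parts} of $B$. The vertices $u$ and $v$ lie in distinct parts $C_u$ and $C_v$, the \emph{end parts}. If $|B|=2$ there are no other parts. If $|B|\geq 3$, then by~\eqref{tutte} both end parts are odd and there are exactly $|B|-2$ other odd parts, the \emph{inner parts}. End parts and inner parts are \emph{principal}. Counting the matching edges that leave the inner parts, we see:
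\claim{forced}{If $|B|\geq 3$ then every vertex of $B$ has a neighbour in an inner part. For distinct $s,t\in B$, every perfect matching of $G-s-t$ contains $e$, and no other edge that leaves an end part.}

A witness is \emph{minimal} if it properly contains no other witness for the same edge. In that case
\claim{hall}{any $j\geq 1$ principal parts have at least $2+\min(j,|B|-2)$ neighbours in $B$.}
For $|B|=2$ this is $3$-connectivity. Otherwise, if $j\leq |B|-2$ principal parts had at most $j+1$ neighbours in $B$, then $j+1$ vertices of $B$ that include these neighbours would form a smaller witness.

\medskip

We now compare a witness with a second separator. Fix an edge $pq$ with $\deg p\geq 4$, and a minimal witness $Y$ for it with end parts $D\ni p$ and $E\ni q$. Let $\cQ$ be the set of parts other than $D$, and let $\cQ^*$ consist of the $|Y|-1$ principal ones among them.

Let $S$ be a set with $|S|\geq 2$, $p\notin S$ and $|S\cap Y|\leq 2$. Let $G_1$ be either $G$ or $G-pw$ for a neighbour $w\neq q$ of $p$. Denote by $A$ the component of $G_1-S$ that contains $p$, and by $\cP$ the set of the other components. Suppose we are given $\cP^*\subseteq\cP$ such that any $j\geq 1$ of its members have at least $2+\min(j,|S|-2)$ neighbours in~$S$.

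Put $Z=S\cap Y$ and $z=2-|Z|$. For a part $Q$ of $Y$ let $s_Q=|S\cap Q|$, and let $a_Q$ count the members of $\cP^*$ contained in $Q$. For a component $P$ of $G_1-S$ let $y_P=|Y\cap P|$, and let $b_P$ count the members of $\cQ^*$ contained in $P$. Then $\sum s_Q=z+|S|-2$ and $\sum y_P=z+|Y|-2$.

The deleted edges are incident with $p$. So a member of $\cP$ that misses $Y$ lies in a single part $Q$, and its neighbours in $S$ lie in $Z\cup Q$. The same holds with the roles exchanged. Hence
\begin{equation}\label{ab}
\begin{aligned}
s_Q&\geq z+\min(a_Q,|S|-2)&&\text{if }a_Q>0,\\
y_P&\geq z+\min(b_P,|Y|-2)&&\text{if }b_P>0.
\end{aligned}
\end{equation}
It follows that
\claim{nested}{if $S\subseteq D\cup Y$, then all members of $\cQ^*$ lie in $A$, and $Y\subseteq A\cup S$.}
Indeed, the members of $\cQ^*$ then miss $S$. Were they spread over several components,~\eqref{ab} would give $\sum y_P\geq 2z+|Y|-1$. So they lie in the component containing $q$, which is $A$, and $y_A\geq z+|Y|-2$.

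For $Q\in\cQ$ put $g(Q)=s_Q-a_Q-1$ if $Q\in\cQ^*$ and $s_Q>0$, and $g(Q)=s_Q-a_Q$ otherwise. Define $g(P)$ for $P\in\cP$ in the same way, from $y_P$, $b_P$ and $\cP^*$. Let $g_1$ be the sum of all these numbers, and let $g_0=(s_D-a_D)+(y_A-b_A)$.

\begin{lemma}\label{count}
Suppose that $z\geq 1$, that $Y\not\subseteq A\cup S$, and that $a_Q\leq |S|-2$ for all $Q$. Then all values of $g$ are non-negative, $g_0\geq z$, and
\[
g_0+g_1=2z-3+|S|-|\cP^*|.
\]
If $g_1\leq z-2$, then $|Q|\leq |A|$ for all $Q\in\cQ$ and $|P|\leq |D|$ for all $P\in\cP$, the latter with equality only if $|D|=1$.
\end{lemma}
\begin{proof}
If $b_P=|Y|-1$ then $P=A$, and $Y\subseteq A\cup S$ by~\eqref{ab}. So $b_P\leq |Y|-2$ for all $P$. By~\eqref{ab}, therefore, $s_Q-a_Q\geq z$ whenever $a_Q>0$, and $y_P-b_P\geq z$ whenever $b_P>0$. In particular $g$ is non-negative. Each member of $\cP^*$ and of $\cQ^*$ is subtracted exactly once in $g_0+g_1$, which gives the identity.

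The bound $g_0\geq z$ is clear unless $a_D=b_A=0$. In that case let $X=Z\cup(S\cap D)\cup(Y\cap A)$. All neighbours of $(A\cap D)-p$ lie in $X+p$, and if this set is empty then $\deg p\leq |X|+2$. Either way $|X|\geq 2$, that is, $g_0\geq z$.

Now let $g_1\leq z-2$. Then $z=2$ and $g$ vanishes, so $y_P\leq 1$ and $s_Q\leq 1$ for all $P\in\cP$ and $Q\in\cQ$. Thus $P\cap Q$ has at most two neighbours and is empty. Consequently $|Q|\leq |Q\cap A|+1\leq |A|$ and $|P|\leq |P\cap D|+1\leq |D|-s_D$. If $|P|=|D|$ then $s_D=0$, so the neighbours of $P\cap D$ lie in $(P\cap Y)+p$. Hence $P\cap D$ is empty and $|D|=1$.
\end{proof}

Say that a critical edge \emph{rises from} its end $p$ if it has a minimal witness in which some other part is at least as large as the part containing $p$. Every critical edge rises from at least one of its ends.

\begin{lemma}\label{mader}
Let $\deg p\geq 4$.
\begin{enumerate}[\rm (i)]
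\item Let $Y$ and $S$ be minimal witnesses for distinct edges $pq$ and $pw$, and let $D$ be the part of $Y$ containing $p$. Then $|P|\leq |D|$ for every part $P\not\ni p$ of $S$, with equality only if $|D|=1$.
\item At most one edge rises from $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $|S|,|Y|\geq 3$ then $|S\cap Y|\leq 1$ by~\eqref{forced}, as no matching contains both edges. So the setting above applies, with $G_1=G-pw$ and with $\cP^*$ the set of the $|S|-1$ principal parts of $S$ other than $A$. It is symmetric in $S$ and $Y$.

Suppose that $S\subseteq D\cup Y$ or $Y\subseteq A\cup S$; this covers the case $z=0$. By~\eqref{nested} and symmetry both inclusions hold, and the members of $\cP^*$ lie in $D$. Any other member of $\cP$ has three neighbours in $S$, one of them in $D$, and so lies in $D$ too. Thus $|P|<|D|$ for all $P\in\cP$.

Otherwise $z\geq 1$. If $a_Q=|S|-1$ then $w\in Q$, so $Q=D$ and $S\subseteq D\cup Y$ by~\eqref{ab}, which we excluded. Hence Lemma~\ref{count} applies and gives $g_1\leq z-2$, as required.

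(ii) Suppose $pq$ and $pw$ rise from $p$. Applying (i) in both directions shows that $\{p\}$ is a part of both witnesses. These then have at least three vertices each and share $N(p)\sm\{q,w\}$, contrary to~\eqref{forced}.
\end{proof}

\section{Owners and hubs}

Let $G$ be a brick, $W$ a set of vertices of degree at least~$4$, and $F$ a set of critical edges with both ends in $W$. For $e\in F$ let $\lambda(e)$ be the largest size of an end part of any witness for $e$. Fix a witness $B$ and name the ends $u,v$ of $e$ so that $|C_v|=\lambda(e)$. We may assume that
\claim{reduced}{the inner parts are factor-critical, and $C_u$ together with any $j<|B|-2$ of them has at least $j+3$ neighbours in $B$.}
Indeed, if $X$ is an inner part and $X-y$ has no perfect matching, we add $y$ and a Tutte set of $X-y$ to $B$. This yields a witness with the same end parts. Once all inner parts are factor-critical, suppose that $C_u$ and $j<|B|-2$ inner parts have at most $j+2$ neighbours in $B$. Then we pass to $j+2$ vertices of $B$ that include these neighbours. This is a witness whose inner parts are just those $j$, and $C_v$ does not shrink.

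We call $O=C_v$ the \emph{outside} of $e$, and the union $I$ of $C_u$ and the inner parts its \emph{inside}. The edge $e$ is \emph{regular} if $O$ is larger than every part of $B$ that is not an end part. Passing to a minimal witness within $B$, and using the definition of $\lambda(e)$, we see that $e$ rises from $u$, and from both ends if it is not regular.

The next lemma will be proved in Section~\ref{secinside}.

\begin{lemma}\label{inside}
Let $e\in F$ be regular, with $u$, $I$ and $O$ as above. Let $e'=pq\in F$ rise from $p\in I-u$, and suppose that $\lambda(e')\leq\lambda(e)$. Then $q\in I$, and $e'$ has a witness disjoint from $O$.
\end{lemma}

Take such a witness minimal. The part containing $O$ is not an end part, since $\lambda(e')\leq |O|$. So $e'$ rises from both ends.

We go through the regular edges in order of non-increasing $\lambda$, and accept an edge unless its end $u$ lies in the inside of an edge accepted earlier. Let $e_1,e_2,\ldots$ be the accepted edges in order, and write $u_i,B_i,I_i,O_i$ for their data. We call $u_i$ the \emph{owner} of $e_i$. All other edges of $F$ are \emph{central}. By Lemmas~\ref{mader} and~\ref{inside}, central edges rise from both ends, and every vertex is the owner or a central end of at most one edge. The vertices of $W$ that are neither are \emph{roots}. If there are $\rho$ roots and $\nu$ central edges, then
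\begin{equation}\label{sinks}
|F|=|W|-\rho-\nu .
\end{equation}

For $y\in W$ let $\tau(y)$ be the least $i$ with $y\in I_i$, or $\infty$ if there is none. Thus $\tau(u_i)=i$. Let $R_i$ be the set of roots and central ends $y$ with $\tau(y)=i$, and for finite $i$ let $k_i$ be the number of parts of $B_i$ that meet $R_i$.

Let $J$ be a set of cubic vertices all of whose neighbours lie in $W$. For $x\in J$ let $\tau(x)$ be the least value of $\tau$ on $N(x)$. Call $x$ \emph{special} if $\tau(x)=i<\infty$ and $u_i$ is its only neighbour in $I_i$. Let $J_i$ be the set of non-special $x\in J$ with $\tau(x)=i$.

\begin{lemma}\label{singles}
\begin{enumerate}[\rm (i)]
\item If $x$ is special and $\tau(x)=i$, then $B_i=N(x)-u_i$, and $x$ lies in the same part of $B_i$ as $u_i$.
\item For finite $i$, each vertex of $J_i$ has a neighbour in $R_i$, and $|J_i|\leq |R_i|+k_i$. Moreover, $N(J_\infty)\subseteq R_\infty$.
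\item At most $2\rho+4\nu$ vertices of $J$ are not special.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $u,B,I$ for $u_i,B_i,I_i$, and let $r=|B|-2$. Any $x\in J$ with $\tau(x)=i$ lies in $I\cup B$.

(i) Suppose that $x\in B$. Then $r=0$ by~\eqref{forced}, and $C_u-u$ has at most two neighbours. So $C_u=\{u\}$ and $\deg u\leq 3$, a contradiction. Hence $x\in C_u$, and its other two neighbours $s,t$ lie in $B$. Every perfect matching of $G-s-t$ contains $xu$, so $r=0$ by~\eqref{forced}.

(ii) The statement on $J_\infty$ is clear. Let $i$ be finite and $J_i\neq\emptyset$. Each $x\in J_i$ has a neighbour in $I-u$, and all such neighbours lie in $R_i$. Let $k$ inner parts meet $R_i$. Let $T$ consist of $B\sm J_i$, of $R_i$ and, if $C_u$ meets $R_i$, of $u$. Then
\[
|T|=r+2-|J_i\cap B|+|R_i|+k_i-k .
\]
The vertices of $J_i\cap I$, and the $r-k$ inner parts that miss $R_i$, are odd components of $G-T$. If $|T|\geq 2$, the bound follows from~\eqref{tutte}. Otherwise $B\subseteq J_i$, and $R_i$ is a single vertex $y$ in an inner part. Then every edge from $B$ to an inner part ends in $y$. So $r=1$, the inner part is $\{y\}$ and $\deg y=3$, a contradiction.

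(iii) We have $k_i\leq |R_i|$, and $|J_\infty|\leq |R_\infty|$ by~\eqref{tutte}. Now sum over $i$.
\end{proof}

From now on, except in Section~\ref{secinside}, $G$ is a minimal brick on $n$ vertices. Let $U$ be the set of its vertices of degree at least~$4$, and put $c=|U|-|E(G[U])|$. Components of $G-U$ with one or two vertices are \emph{singles} and \emph{pairs}. Let $\sigma$ be the number of singles, and let $\epsilon$ be the sum of $2|E(C)|-|C|$ over all other components $C$ of $G-U$. The summands are non-negative and vanish only for pairs. Counting the edges between $U$ and $G-U$ gives
\begin{equation}\label{basic}
2n=\sum_{y\in U}\deg y+2c-\sigma+\epsilon .
\end{equation}
By~\eqref{tutte}, either $\sigma=0$ or $\sigma\leq |U|-2$, and distinct singles have distinct neighbourhoods.

A single $x$ is a \emph{hub} if $G-N(x)$ has at least three components. All of these except $\{x\}$ are even, and each is adjacent to all of $N(x)$.

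\begin{lemma}\label{hub}
Let $x$ be a hub, and let $Y$ be a minimal witness for an edge $e$ of $G[U]$. Then $N(x)\sm Y$ lies in a single part of $Y$. In particular, $N(x)$ is independent.
\end{lemma}
\begin{proof}
Let $S=N(x)$, and suppose that $S$ meets two parts. Then $x\in Y$. Let $R$ be an even component of $G-S$ that contains no end of $e$. It meets $Y$ as well.

If $Y=\{x,y\}$, then some part $C$ contains exactly one vertex $s$ of $S$. The set $C\cap R$ has no neighbours but $s$ and $y$, so it is empty. Then $C-s$ has no neighbours but $s$ and an end of $e$. So $C=\{s\}$ and $\deg s\leq 3$, a contradiction.

Let $|Y|\geq 3$. By~\eqref{hall}, $x$ is adjacent to three principal parts, so $S$ has one vertex in each of them. Hence every even component $H$ of $G-S$ meets $Y$. If $H$ contains $b_H>0$ principal parts, then $|H\cap Y|\geq b_H+2$ by~\eqref{hall}. The numbers $|H\cap Y|-b_H$ sum to $(|Y|-1)-(|Y|-3)=2$, and there are at least two of them. So $|R\cap Y|=1$. But then a component of $R-Y$ has at most two neighbours.
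\end{proof}

Suppose that $x$ is a single, $u\in N(x)$, and $N(x)-u$ is a witness for an edge $uv$ of $G[U]$ whose end part $P\ni u$ contains $x$. We then call $P$ a \emph{twig} with \emph{centre} $x$ and \emph{top} $u$. By Lemma~\ref{singles}(i), special singles are centres of twigs. We claim that
\claim{twig}{the centre of a twig is a hub.}
Otherwise $P=\{u,x\}$, and $u$ is adjacent to both other neighbours $s,t$ of $x$. A witness for $us$ contains $x$, which has no neighbour in an inner part. So this witness has size two. As $s$ is the only neighbour of $x$ in $C_s$, the set $C_s-s$ is empty and $\deg s\leq 3$, a contradiction.

Thus a twig consists of $u$, $x$ and one or more even components of $G-N(x)$. By Lemma~\ref{hub}, $v$ is the only neighbour of $u$ outside the twig.

\medskip

Given a hub $x_0$ with $S=N(x_0)$, let $G^*$ arise from $G$ by adding a clique $K$ on $4n$ vertices, completely joined to $S$. This is a brick. (If one vertex of $K$ and one of $G$ are deleted, match a remaining vertex of $S$ into $K$.) By Lemma~\ref{hub}, the edges of $G[U]$ are critical in $G^*$. A witness $Y$ for one of them in $G^*$ has at most $n+1$ vertices, because $K\sm Y$ lies in one part. This part contains $S\sm Y$ and more than half of all vertices. So in $G^*$ no edge of $G[U]$ rises from a vertex of $S$, and Lemma~\ref{mader}(ii) implies:
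\claim{colours}{The three neighbours of a hub lie in distinct components of $G[U]$. In particular, if there is a hub then $c\geq 3$.}
Indeed, a path between two of them would have more edges than inner vertices. The second statement follows with Theorem~\ref{forest}.

\begin{lemma}\label{rooted}
Let $S\subseteq W\subseteq U$ and $F=E(G[W])$, and let $J$ be a set of singles other than $x_0$ with all neighbours in $W$. Select the owners in $G^*$. Then the following hold.
\begin{enumerate}[\rm (i)]
\item The vertices of $S$ are roots and lie in no $I_i$.
\item Let $i$ be least such that $I_i$ contains an end of a given central edge. Then $I_i$ contains both ends, and the edge has a witness in which $O_i$ lies in a part that is not an end part.
\item At most $2(\rho-3)+3\nu$ vertices of $J$ are not special. Each of them is adjacent to a central end, or to a root outside $S$.
\end{enumerate}
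\end{lemma}
\begin{proof}
Each $O_i$ is the largest part of $B_i$, so it contains $S\sm B_i$ and more than half of the vertices. This gives (i).

Let $e'$ be a central edge as in (ii). If $\lambda(e')>\lambda(e_i)$, then $e'$ is regular and was considered before $e_i$. It was rejected because one of its ends lies in an earlier inside, contrary to the choice of $i$. So Lemma~\ref{inside} applies and gives (ii).

By (ii), the two ends of a central edge have the same value $i$ of $\tau$, and if $i$ is finite they lie in the same part of $B_i$. So $|R_i|+k_i$ counts each root at most twice, and each central edge at most three times. Applying~\eqref{tutte} to $J_\infty+x_0$ gives $|J_\infty|\leq |R_\infty\sm S|$. Now (iii) follows from Lemma~\ref{singles}(ii), as no vertex of $J$ has neighbourhood $S$.
\end{proof}

Give each vertex of degree at least~$6$ the \emph{weight} $-5$, and every other vertex the weight $3$. Let $w(X)$ denote the total weight of a set $X$. We defer the proof of one more lemma to Section~\ref{secweight}.

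\begin{lemma}\label{weight}
If $x_0$ is a hub, then every even component of $G-N(x_0)$ has weight at least~$6$.
\end{lemma}

It remains to prove the lower bounds in our theorems. If $G$ has no hub, we select owners in $G$ itself, with $W=U$ and $F=E(G[U])$, and with $J$ the set of all singles. By~\eqref{twig} none of these is special. So~\eqref{sinks} and Lemma~\ref{singles}(iii) show that
\claim{nohub}{if there is no hub then $\sigma\leq 4c$.}

\begin{proof}[Proof of Theorem~\ref{thmd}]
Let $h$ vertices have degree greater than $d$. As $c\geq 0$ and $\sigma\leq |U|$, equation~\eqref{basic} gives $2n\geq dh$. This settles all $d\neq 5$.

Let $d=5$. If there is no hub, then $2c-\sigma\geq-\sigma/2\geq -|U|/2$ by~\eqref{nohub}. So $2n\geq\frac{11}{2}h$, which implies $h\leq\frac38 n$. If there is a hub $x_0$, we add up the weights of $x_0$, of its neighbours and of the even components of $G-N(x_0)$. By Lemma~\ref{weight},
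\[
3n-8h=w(V(G))\geq 3-15+6+6=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}]
Suppose that $h\geq n/2-2$ vertices have degree at least~$5$. Then $2n\leq 4h+8$.

First assume that there is no hub. If $\sigma=0$ then $h\leq 8$ by~\eqref{basic}. Otherwise $\sigma\leq |U|-2$, so~\eqref{basic} gives $4h+8\geq 4h+2c+2$, that is, $c\leq 3$. With~\eqref{nohub} it also gives $4h+8\geq 5h-2c$. In both cases $h\leq 14$ and $n\leq 32$, a contradiction.

So let $x_0$ be a hub. By~\eqref{basic} and~\eqref{colours},
\[
4h+8\geq 2n\geq \sum_{y\in U}(\deg y-1)+8\geq 4h+8 .
\]
Hence all vertices of $U$ have degree~$5$, and $c=3$, $\sigma=h-2$ and $\epsilon=0$. There are $h+4$ cubic vertices, so $G$ has exactly three pairs.

Apply Lemma~\ref{rooted} with $W=U$ and with all singles other than $x_0$. By~\eqref{sinks}, the $h-3$ vertices of $U\sm N(x_0)$ are all owners. So all $h-3$ of these singles are special. By Lemma~\ref{singles}(i) they belong to distinct owners, and so $u_1$ is the top of a twig $I_1$, with centre $x_1\neq x_0$, say. No other vertex of $U$ lies in $I_1$, which therefore consists of $u_1$, $x_1$ and pairs. As $u_1$ has four neighbours in $I_1$, at least two pairs have neighbourhood $N(x_1)$.

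By~\eqref{twig}, $x_1$ is a hub. Repeating the argument with $x_1$ in place of $x_0$, we find a single $x_2\neq x_1$ and two pairs with neighbourhood $N(x_2)\neq N(x_1)$. This makes four pairs, a contradiction.
\end{proof}

\section{Proof of Lemma~\ref{inside}}\label{secinside}

Here $G$ is again any brick. Let $B$ be the witness fixed for $e=uv$; ``inner part'' refers to $B$ throughout. The set $O$ is connected, has at least two vertices, and contains no end of $e'$. Since $\lambda(e')\leq |O|$,
\claim{noend}{no witness for $e'$ has $O$ within an end part. In particular, no witness for $e'$ of size two is disjoint from $O$.}
Let $Y$ be a minimal witness showing that $e'$ rises from $p$, with end parts $D\ni p$ and $E\ni q$. We have $q\neq u$. Otherwise Lemma~\ref{mader}(i), applied at $u$ to $Y$ and a minimal witness within $B$, would give $|E|>|O|$.

We use the notation of Lemma~\ref{count} with $G_1=G$, in one of two settings.
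\begin{enumerate}[(I)]
\item If $p$ lies in an inner part, let $S=B$ and $R=C_u\cup O$.
\item If $p\in C_u$, let $S=B+u$ and $R=O$.
\end{enumerate}
In both, $R$ is a component of $G-S$, and $G-S$ has exactly $|S|-2$ odd components. In (I), $A$ is odd and $R$ is even. In (II), $A$ is even unless $|B|=2$ and $R$ is even. Let $\cP^*$ consist of $R$ and the inner parts other than $A$. Then $|\cP^*|=|S|-2$, and any $j\geq 1$ members have at least $j+2$ neighbours, by~\eqref{tutte} and~\eqref{reduced}. Also $|A|<|O|\leq |R|$ and $q\in A\cup B$. Our aim is to show that $q\notin B$ and that $e'$ has a witness disjoint from $O$.

We first prove that
\claim{inB}{in setting {\rm (I)}, if $e'$ has a witness $Y_1\subseteq B$, then $q\notin B$.}
Suppose that $q\in B$. Let $C$ be the part of $Y_1$ containing $q$, and let $j=|B\cap C|$. By~\eqref{noend}, $|Y_1|\geq 3$, and $R$ has no neighbour in $B\cap C$. An inner part adjacent to $B\cap C$ is $A$ or lies in $C$. A matching as in~\eqref{forced}, for $Y_1$, matches the inner parts in $C$ into $(B\cap C)-q$. So at most $j$ inner parts are adjacent to $B\cap C$. Hence $C_u$ and $|B|-2-j$ inner parts have at most $|B|-j$ neighbours in $B$, contrary to~\eqref{reduced}.

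\case{Case 1} $S\cap Y$ contains two vertices $s,t$.

By~\eqref{noend} we have $|Y|\geq 3$, so $e'$ lies in every perfect matching of $G-s-t$. Such a matching matches $S-s-t$ into the odd components of $G-S$, and matches each even component within itself.

If $A$ is even, then $q\in A$ and $G[A]-e'$ has no perfect matching. A Tutte set of $G[A]-e'$ together with $S$ is the desired witness.

Let $A$ be odd, so that $R$ is even. Let $G'$ be $G-R$ with all edges added inside $S$. A perfect matching of $G'-s-t$ uses none of these, so it extends to $G-s-t$ and contains $e'$. By Tutte's theorem, some $T\supseteq\{s,t\}$ leaves at least $|T|$ odd components in $G'-e'$. As $R$ is even and $S\sm T$ lies within one component of $G'-e'-T$, the set $T$ is a witness for $e'$ in $G$. It is disjoint from $R$.

Suppose that $q\in B$. If $|B|=2$ then $q$ has a neighbour in $O$, contrary to~\eqref{noend}. So we are in setting (I). The inner parts cannot be matched into $B-s-t$ without using $e'$: they are factor-critical, so this would extend to a perfect matching of $G-e'-s-t$. By Hall's theorem, some $j\geq 1$ inner parts have at most $j+1$ neighbours in $G-e'$. Any $j+1$ vertices of $B$ that include these form a witness, contrary to~\eqref{inB}.

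\case{Case 2} $z\geq 1$ and $Y\subseteq A\cup S$.

Then $Y$ is disjoint from $O$. By~\eqref{ab}, and as $\sum s_Q=z+|\cP^*|$, all members of $\cP^*$ lie in one part of $Y$, and this part contains $S\sm Y$. It is not $E$, by~\eqref{noend}. So $q\notin B$.

\case{Case 3} $z\geq 1$ and $Y\not\subseteq A\cup S$.

Lemma~\ref{count} gives $g_0+g_1=2z-1$. Some $Q\in\cQ$ has $|Q|\geq |D|$, so $g_1\leq z-2$ would imply $|R|\leq |D|\leq |Q|\leq |A|$, which is false. Hence $g_0=z$ and $g_1=z-1$.

If $a_D=b_A=0$, then the two vertices of $Z\cup(S\cap D)\cup(Y\cap A)$ separate $A\cap D$ from $q$ in $G-e'$, contrary to~\eqref{noend}. If $b_A>0$, then $s_D=0$ and $y_A=b_A+z$. So $A$ contains $b_A+1$ principal parts of $Y$, including $D$, and these have at most $b_A+2$ neighbours in $Y$. Then~\eqref{hall} forces $b_A\geq |Y|-2$ and $Y\subseteq A\cup S$, which we excluded.

Thus $a_D>0$, $y_A=0$ and $s_D=a_D+z$. In particular $A\subseteq D\cup E$. By~\eqref{noend}, the members of $\cP^*$ in $D$ or $E$ are inner parts, so $|B|\geq 3$. The set $Y_1=Z\cup(S\cap D)$ has $a_D+2$ vertices, so it is the neighbourhood of the $a_D$ inner parts in $D$. In $G-e'$ it also contains all neighbours of $A\cap D$.

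If $A\cap D$ is odd, then $Y_1\subseteq S$ is a witness for $e'$. Were $q\in B$, then $A=A\cap D$ would be odd and we would be in setting (I), contrary to~\eqref{inB}.

So let $A\cap D$ be even. Then $A\cap E\neq\emptyset$. In setting (I) this holds by parity. In setting (II), $u$ is adjacent to no inner part, so $u\notin Y_1$. As $u$ has a neighbour in $A$ and $u\neq q$, both $u$ and this neighbour lie in $E$. In either setting it follows that $q\in A$.

Put $Y_2=Z\cup(S\cap E)$. In $G-e'$ this set contains all neighbours of $A\cap E$. From $g(E)\leq z-1$ we get $|Y_2|\leq a_E+2$, so $a_E>0$ by~\eqref{noend}. Then $Y_2$ is the neighbourhood of the $a_E$ inner parts in $E$, and does not contain $u$. Hence we are in setting (I), the set $A\cap E$ is odd, and $Y_2\subseteq S$ is a witness for $e'$. This completes the proof.\qed

\section{Proof of Lemma~\ref{weight}}\label{secweight}

We prove a stronger statement, one that is suited to induction. Let $X$ be a vertex set of even size with exactly three neighbours. Its weight is even. Its \emph{type} $(d_1,d_2,d_3)$ lists, in increasing order, the numbers of edges from $X$ to these neighbours. Put
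\[
\pi(1)=3,\quad \pi(2)=6,\quad \pi(3)=\tfrac{17}{2},\quad \pi(4)=\tfrac{23}{2},\quad \pi(j)=\tfrac{27}{2}\ \text{ for }j\geq 5 .
\]
The function $\pi$ is subadditive. Let $\Psi(X)=2w(X)-\pi(d_1)-\pi(d_2)-\pi(d_3)$. Call $X$ \emph{good} if $\Psi(X)\geq 0$, and if its weight obeys the following table whenever its type is coordinatewise at least the one shown.
\[
\begin{array}{l|ccccc}
\text{type at least}&(1,2,2)&(1,1,3)&(1,1,4)&(1,3,4)&(2,3,4)\\ \hline
\text{weight at least}&10&10&12&14&16
\end{array}
\]
A good set has weight at least~$6$, and if its weight is at most $8$ then at most four edges leave it. A pair with three neighbours is good. From the values of $\pi$ we read off:
\claim{bad}{If $X$ is not good then $\Psi(X)\leq\frac52$. If moreover $\Psi(X)\geq 1$, then $X$ has one of the five types in the table, and its weight is $2$ less than the entry there. The value $\frac52$ occurs only for type $(1,1,4)$.}

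We show by induction on $|H|$ that every even component $H$ of $G-S$ is good, where $S=N(x_0)$ for any hub $x_0$. We begin by proving that
\claim{twiggood}{every twig $P\subseteq H$ is good and has weight at least~$10$.}
Let $P$ have centre $x$ and top $u$, and let $H'=P-x-u$. The components of $H'$ are good by induction, and so is $H'$ itself. Indeed, $\Psi(H')\geq 0$ by subadditivity. If there are several components then $w(H')\geq 12$. If also $w(H')\leq 14$, then at most eight edges leave $H'$, at least two to each neighbour, and so its type is not at least $(1,3,4)$.

Let $H'$ send $a\leq b$ edges to the two vertices of $N(x)-u$. Then $P$ has type $(1,a+1,b+1)$. If $\deg u\leq 5$ then $w(P)=w(H')+6$. So either $w(P)\geq 16$, or $w(P)\geq 12$ and the type is at most $(1,2,3)$; in both cases $P$ is good. If $\deg u\geq 6$, then $H'$ sends at least four edges to $u$, and $w(P)=w(H')-2$. We obtain the following bounds, the last one from $\Psi(H')\geq 0$.
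\[
\begin{array}{l|cccc}
&b\leq 2&a=1,\ b\geq 3&a\in\{2,3\},\ b\geq 3&a\geq 4\\ \hline
w(P)\text{ at least}&10&12&14&16\\
\text{sum of $\pi$ at most}&20&22.5&28&30
\end{array}
\]
In each column $P$ is good, which proves~\eqref{twiggood}.

Call a twig \emph{heavy} if its type is $(1,4,j)$ with $j\geq 5$. Goodness implies:
\claim{heavy}{A heavy twig in $H$ has weight at least $14$. Any other twig in $H$ of type $(1,i,j)$ with $j\geq 5$ has $\Psi\geq\frac32$, and $\Psi\geq 2$ if also $i\geq 5$.}

Suppose now that $H$ is not good. Then it is neither a twig nor a pair. For the centre $x$ of a twig in $H$, let $K_x$ be that twig without its top. This is the union of the components of $G-N(x)$ that miss $x_0$.

Consider two such centres $x\neq x'$. If $x'$ lies in an even component $H'\subseteq K_x$, then $G-H'-N(x')$ is connected, so $K_{x'}\subseteq H'$. If neither centre lies in the other's set, then $K_x\cup(N(x)\sm N(x'))$ is connected in $G-N(x')$ and hence misses $K_{x'}$. In that case the top of either twig is not adjacent to the other centre, as its only neighbour outside its own twig lies in $U$. So the twigs are disjoint, and the only possible edge between them joins their tops.

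For each maximal set $K_x$ choose one twig with centre $x$, and call these twigs $P_1,P_2,\ldots$. Let $\ell$ be the number of edges between them. Put $Q=H\sm\bigcup P_j$ and $T=Q\cap U$. Let $\sigma'$ count the singles in $Q$, and let $\epsilon'$ be the contribution of $Q$ to $\epsilon$. Then $|T|+\sigma'+\epsilon'$ is even.

Apply Lemma~\ref{rooted} with $W=T\cup S$, and with $J$ the set of singles in $Q$. None of these is special, since it would be the centre of a twig in $H$ and so lie in some $P_j$. Hence, with $\rho'=\rho-3$,
\begin{equation}\label{few}
\sigma'\leq 2\rho'+3\nu\quad\text{and}\quad |F|=|T|-\rho'-\nu .
\end{equation}

For $y\in W$, divide the edges at $y$ that have an end in $H$ into \emph{groups}. The edges to one twig $P_j$ form a group, and every other edge is a group by itself. Let $\mu(y)$ be the sum of $\pi$ over the sizes of these groups, and for $y\in T$ let $\kappa(y)=2w(y)+\mu(y)-6$. By subadditivity, $\Psi(H)\geq 2w(H)-\sum_{y\in S}\mu(y)$. The cubic vertices of $Q$ send $2|Q\sm T|+\sigma'-\epsilon'$ edges to $W$, so
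\[
\sum_{y\in W}\mu(y)=\sum_j\bigl(2w(P_j)-\Psi(P_j)\bigr)-6\ell+3\bigl(2|Q\sm T|+\sigma'-\epsilon'\bigr)+6|F| .
\]
With~\eqref{few} this gives
\begin{equation}\label{main}
\Psi(H)\geq\sum_j\Psi(P_j)+\sum_{y\in T}\kappa(y)+6(\rho'+\nu)-3\sigma'+3\epsilon'+6\ell .
\end{equation}

Each $y\in T$ has at least two groups, by $3$-connectivity. If $\deg y\leq 5$ then $\kappa(y)>10$. Let $\deg y\geq 6$, so that $\kappa(y)=\mu(y)-16$, and call $y$ \emph{saturated} if all but one of its edges go to a single twig. Inspecting the partitions of $\deg y$, we find:
\claim{kappa}{$\kappa(y)\geq\frac12$, with equality only if $y$ is saturated. If $y$ is unsaturated and has a group of size one, then $\kappa(y)\geq\frac32$, and $\kappa(y)\geq 3$ unless $\deg y=6$.}

\case{Case 1} $\rho'+\nu\geq 1$.

By~\eqref{tutte}, applied to $J+x_0$, at least $\sigma'$ vertices of $T$ are adjacent to $J$. Each of them has $\kappa\geq\frac32$, except possibly for roots with only one neighbour in $J$. So~\eqref{few} and~\eqref{main} give
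\[
\Psi(H)\geq 6(\rho'+\nu)-\tfrac32\sigma'-\rho'\geq 2\rho'+\tfrac32\nu .
\]
By~\eqref{bad} we have $\Psi(H)<3$. Hence $\rho'+\nu=1$, and then $\sigma'\geq 2$ by~\eqref{main}. If $\rho'=1$, the root is adjacent to both singles, by Lemma~\ref{rooted}(iii). So in any case there is no exceptional root, and $\Psi(H)\geq 6-\frac32\sigma'$. It follows that $\sigma'=3$ and that there is one central edge $pq$. By~\eqref{main}, moreover, $\epsilon'=0$ and all vertices of $T$ have degree at least~$6$. Thus $|T|$ is odd and at least~$3$.

If $|T|\geq 5$, then~\eqref{main} gives $\Psi(H)\geq\frac52$. By~\eqref{bad} equality holds, and $w(H)=10$. So $|T|=5$, two vertices of $T$ are saturated, and $\Psi(P_j)=0$ for all $j$. By~\eqref{heavy} there are two heavy twigs, and $w(H)\geq 28+9-25=12$, a contradiction.

Hence $T=\{p,q,u_1\}$. Some vertex of $J$ is adjacent to $u_1$. It is not special, so $p$ or $q$ lies in $I_1$. Let $Y$ be the witness for $pq$ in $G^*$ given by Lemma~\ref{rooted}(ii), and let $O'$ be its part containing $O_1$. Then $|Y|\geq 3$ and $S+u_1\subseteq O'\cup Y$.

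Each $x\in J$ is adjacent to $p$ or $q$. If $x$ lay in an end part of $Y$, its other two neighbours would lie in $Y$, contrary to~\eqref{forced}. So $J\subseteq Y$. By~\eqref{forced}, $O'$ is an inner part of $Y$, and it is the only one adjacent to $J$. By~\eqref{tutte} there is then no other inner part, and $Y=J$. Now $C_p-p$ has no neighbour but $p$. So $C_p=\{p\}$ and $\deg p\leq 4$, a contradiction.

\case{Case 2} $\rho'=\nu=0$.

Then $\sigma'=0$, and every vertex of $T$ is an owner and so has a group of size one. As $\Psi(H)<3$, we get $\epsilon'=\ell=0$, and each vertex of $T$ is saturated or has degree~$6$. In particular $|T|$ is even. It is not zero, since $H$ is connected and is neither a twig nor a pair. So $\Psi(H)\geq 1$. By~\eqref{bad}, $H$ has one of the five types in the table, and $w(H)\leq 14$.

By~\eqref{colours},~\eqref{few} and Theorem~\ref{forest}, the forest $G[W]$ has three components, each containing one vertex of $S$. We call that vertex the \emph{colour} of the vertices of its component. By~\eqref{colours}, applied to the centre of $P_j$, the three neighbours of each $P_j$ have distinct colours.

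A heavy twig sends at least five edges to one neighbour. This neighbour cannot lie in $S$, so it is a saturated vertex of $T$. Suppose that the neighbour $s$ receiving four edges lies in $S$. Then $s$ has no further edge to $H$. So no vertex of $T$ has colour $s$, and there is no other $P_j$. All other vertices of $T$ thus have $\kappa=2$, and~\eqref{bad} and~\eqref{main} force $|T|=2$. The second vertex of $T$ has at least three cubic neighbours, so $Q$ contains two pairs. Then $w(H)\geq 14+12-10=16$, a contradiction.

So every heavy twig has two neighbours in $T$ that receive at least four edges from it. They contribute at least $2$ to~\eqref{main}, and are different for different twigs. Every other vertex of $T$ contributes at least $\frac32$. This follows from~\eqref{kappa} if it is unsaturated, and otherwise from~\eqref{heavy}, on sharing out $\Psi(P_j)$ among the vertices saturated by $P_j$.

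Hence $T=\{y,s\}$, where a heavy twig $P_1$ saturates $y$ and sends four edges to $s$. The three neighbours of $P_1$ have distinct colours, so $P_1\cup T$ sends exactly one edge to each vertex of $S$. Its weight is at least~$4$. The sixth edge at $s$ goes to a pair or to another twig. As $w(H)\leq 14$, this pair or twig is all that remains of $H$.

If it is a pair, then $w(H)\geq 10$, and no vertex of $S$ receives four edges from $H$. This contradicts~\eqref{bad}. If it is a twig, then $w(H)=14$, and so $H$ has type $(2,3,4)$. But $s$ is the only neighbour of this twig in its colour, so one vertex of $S$ receives just one edge from $H$. This final contradiction proves the lemma.\qed

\section{Discussion}

Some lower bound on $n$ is needed in Theorem~\ref{thm4}. Take three independent vertices, join a fourth to all of them, and attach three pairs at the first three, one doubled at each. The result arises from the prism by attaching two pairs, so it is a brick, and it is minimal since every edge has a cubic end. It has ten vertices, of which only $7=n/2+2$ have degree at most~$4$. We have not decided whether there are further exceptions with $12\leq n\leq 32$. Our proof shows that such a brick would have no hub.

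The ladders explain why $d=5$ breaks the pattern. Their non-cubic vertices have degree~$5$, and a pair raises three degrees by $2$, $1$ and $1$. Overlapping pairs can raise almost all these degrees by exactly two, or by exactly three, but not by exactly one. For $d=5$ we therefore used the degrees $6,6,7$ in turn, and Lemma~\ref{weight} shows that no other construction avoids this waste.

Two questions remain. For $d\geq 5$ we have not determined the additive constant in Theorem~\ref{thmd}. More ambitiously, one may ask for all linear inequalities satisfied by the proportions $n_3/n,n_4/n,n_5/n,\ldots$ in large minimal bricks. The case $d=5$ shows that these do not all follow from the count~\eqref{basic}.

\begin{thebibliography}{9}

\bibitem{BS}
H.~Bruhn and M.~Stein, \emph{Minimal bricks have many vertices of small degree}, European J.\ Combin.\ \textbf{36} (2014), 261--269; arXiv:1210.4180.

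\bibitem{ELP}
J.~Edmonds, L.~Lov\'asz, and W.R.~Pulleyblank, \emph{Brick decompositions and the matching rank of graphs}, Combinatorica \textbf{2} (1982), 247--274.

\bibitem{F1}
X.~Feng, \emph{On a Norine--Thomas conjecture concerning minimal bricks}, J.~Graph Theory \textbf{108} (2025), 162--172.

\bibitem{F2}
X.~Feng, \emph{A proof of the Norine--Thomas conjecture on minimal bricks}, arXiv:2612.36961.

\bibitem{LP}
L.~Lov\'asz and M.D.~Plummer, \emph{Matching theory}, North-Holland, 1986.

\bibitem{LLM}
H.~Lu, X.~Luo, and X.~Ma, \emph{Minimum degree and critical edges in $k$-factor-critical graphs}, arXiv:2612.41660.

\bibitem{M}
W.~Mader, \emph{Ecken vom Grad $n$ in minimalen $n$-fach zusammenh\"angenden Graphen}, Arch.\ Math.\ (Basel) \textbf{23} (1972), 219--224.

\bibitem{NT}
S.~Norine and R.~Thomas, \emph{Minimal bricks}, J.~Combin.\ Theory (Series B) \textbf{96} (2006), 505--513.

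\end{thebibliography}

\end{document}
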